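\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=156mm,textheight=240mm,centering]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{bannaiproblem}{Problem (Bannai)}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\X}{\mathfrak X}
\newcommand{\m}{\mathbf m}
\newcommand{\Ztor}{Z_{\mathrm{tor}}}

\title{Rational Designs on Algebraic Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bannai asked which spaces and measures admit rational designs of every strength. For a compactly supported measure, the moments must be rational and the rational points must be dense in the support. We prove that these two conditions are sufficient on every real algebraic variety whose dimension is large compared with its degree, and on every variety with a nontrivial action of a connected linear algebraic group. The variety may be singular, and the measure need not have any symmetry or a density. The proof rests on an absorption theorem that turns designs with signed integer weights into rational designs, and on the construction of small rational ellipses in the fibers of polynomial maps. We also show that the two conditions are not sufficient in general, by giving counterexamples in every dimension.
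\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a Borel probability measure with finite moments on a set $Z\subseteq\R^d$. A \emph{design of strength $t$}, or \emph{$t$-design}, for $\mu$ is a nonempty finite set $\X\subseteq Z$ such that
\[
\frac1{|\X|}\sum_{x\in\X}f(x)=\int_Z f\,\mathrm d\mu
\qquad(f\in\R[X_1,\ldots,X_d],\ \deg f\leq t).
\]
The weights are equal and no point is repeated. Designs on spheres go back to Delsarte--Goethals--Seidel~\cite{DGS}. Seymour--Zaslavsky~\cite{SZ} showed that designs of every strength exist if $Z$ is path-connected and $\mu$ has full support. We study the arithmetic counterpart of their theorem.

\begin{definition}
A design is \emph{rational} if it is contained in $Z(\Q):=Z\cap\Q^d$. The measure $\mu$ is \emph{admissible} if all its moments are rational and it is positive on every nonempty relatively open subset of $Z$.
\end{definition}

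The following question is recorded in~\cite[Section~1.2]{CXX}.

\begin{bannaiproblem}
Determine the pairs $(Z,\mu)$ that have a rational $t$-design for every $t\geq1$.
\end{bannaiproblem}

Suppose that $Z$ is compact and is the support of $\mu$. If rational designs of every strength exist, then the moments of $\mu$ are rational. By the Weierstrass approximation theorem, the uniform measures on these designs converge weakly to $\mu$. Thus it is necessary that
\begin{equation}\label{eq:necessary}
\mu\text{ has rational moments}\qquad\text{and}\qquad Z(\Q)\text{ is dense in }Z.
\end{equation}
Cui--Xia--Xiang~\cite{CXX} showed that \eqref{eq:necessary} is enough when points may be repeated. The difficulty is to make the points distinct.

Two general methods for this are known. Cui--Xia--Xiang used Hilbert--Kamke equations to treat suitable open subsets of $\R^d$, and hence rational convex polytopes. Misawa--Sawa--\v Spiranec~\cite[Theorem~3.4]{MSS} used Prouhet--Tarry--Escott (PTE) solutions, that is, disjoint sets with equal character sums, in an abelian group preserving $\mu$. They settled the problem for the invariant measures on spheres, ellipsoids, orthogonal and unitary groups, and Grassmannians, and thereby proved a conjecture of Xiang~\cite{Xiang}. The smallest rational designs of strengths $4$ to $7$ on the circle were found in~\cite{MSS} and by Cheng--Hu--Yu~\cite{CHY}. The first method needs an open set, and the second needs an invariant measure. Neither applies to the hypersurface $x_1^4+\cdots+x_d^4=1$, or even to the circle with a nonuniform measure.

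We prove that \emph{\eqref{eq:necessary} is necessary and sufficient on every algebraic variety of degree $e$ and dimension at least $n_0(e)$} (Theorem~\ref{thm:main}). Here $Z$ may be the closure of any bounded open set of smooth real points, and $\mu$ may be any probability measure with support $Z$. Nothing is assumed about the singularities of the variety. We prove the same criterion in all dimensions for conic bundles and for varieties with a nontrivial action of a connected linear algebraic group. This solves Bannai's problem for all measures of full support on the homogeneous spaces listed above.

These results come from one theorem, which applies when $Z$ contains small pieces of algebraic tori near each of its points (Theorem~\ref{thm:absorption}). The pieces need not be related to one another or to $\mu$. The theorem also prescribes the size of the design, subject to one divisibility condition. On spheres it gives a local--global principle for all large sizes, at every strength and for every admissible measure (Corollary~\ref{cor:spheres}).

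The proof follows the absorption method of combinatorics~\cite{RRS,Keevash}. We add points greedily, reducing both the error in the design equations and its denominator, until the error lies in a finite set known in advance. Each possible error is then removed by an exchange of points prepared at the start. These exchanges come from the pigeonhole argument that Misawa--Sawa--\v Spiranec used for sums of distinct units~\cite[Sections~2.2 and~2.3]{MSS}. The reduction of denominators is what replaces invariance of the measure.

To find tori in a variety without symmetry, we show that a polynomial map in many variables is constant on small rational ellipses near a general rational point (Theorem~\ref{thm:ellipses}). For this we apply Schmidt's form of the circle method~\cite{Schmidt} to the equations of an ellipse. Their number does not depend on $t$, so one bound $n_0(e)$ serves for all strengths. The circle method was applied to linear spaces on hypersurfaces by Brandes~\cite{Brandes}, and to smooth varieties of dimension large compared with the degree by Browning--Heath-Brown~\cite{BHB}.

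We do not solve Bannai's problem on every variety, and we give no useful bound for $n_0(e)$. Some hypothesis is needed: powers of an oval of an elliptic curve carry measures satisfying \eqref{eq:necessary}, but none of these has rational designs of every strength (Theorem~\ref{thm:elliptic}). Moreover, the sufficiency of \eqref{eq:necessary} for all rational curves would imply a statement on prime factors of binary forms that, to our knowledge, is open (Proposition~\ref{prop:friable}).

Section~\ref{sec:tori} concerns tori, Section~\ref{sec:absorption} proves the absorption theorem, and Section~\ref{sec:ellipses} constructs the ellipses. Section~\ref{sec:bannai} contains the main theorem, the obstructions, and open problems.

A \emph{variety} is a closed, geometrically irreducible subvariety of $\A^d$ of positive dimension, and its degree is that of its projective closure. Varieties, algebraic groups, actions, and morphisms are defined over $\Q$.

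\section{Prouhet--Tarry--Escott Relations on Algebraic Tori}\label{sec:tori}

In this section we choose a finitely generated group of rational points on a torus (Proposition~\ref{prop:generators}). We then prove two facts about the values of a morphism on this group. Denominators can be reduced in bounded steps (Lemma~\ref{lem:descent}), and every value is a signed sum of values at other, distinct points (Lemma~\ref{lem:pte}).

\subsection{Generators with disjoint supports}

Let $T$ be an algebraic torus of dimension $a\geq1$. A basis of its characters identifies $T(\C)$ with $(\C^\times)^a$, and $T(\R)$ with a closed subgroup. Taking the logarithm of the absolute value of each coordinate gives a proper homomorphism $\lambda:T(\R)\to\R^a$.

The coordinates of $g\in T(\Q)$ are algebraic numbers. The \emph{support} of $g$ is the finite set of primes $p$ such that some coordinate has nonzero valuation at a prime above $p$. We call a family in $T(\Q)$ \emph{separated} if its supports are nonempty and pairwise disjoint. If $g_1,\ldots,g_r$ is separated and $z\in\Z^r$, then the support of $g^z:=g_1^{z_1}\cdots g_r^{z_r}$ is the union of the supports of the $g_l$ with $z_l\ne0$. In particular, $z\mapsto g^z$ is injective.

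\begin{definition}
The \emph{level} of $z\in\Z^r$ is $\|z\|:=\max_l|z_l|$. A \emph{face} of level $R\geq1$ is a set
\[
\{z\in\Z^r:z_l=\varepsilon R,\ |z_j|<R\ (j\ne l)\}\qquad(1\leq l\leq r,\ \varepsilon=\pm1).
\]
An \emph{$M$-cell} is a subset of a face obtained by fixing the residues modulo $M$ of all $z_j$ with $j\neq l$.
\end{definition}

\begin{proposition}\label{prop:generators}
There is a separated family $g_1,\ldots,g_r\in T(\Q)$, with $r\geq2$, that has the following property. For every neighborhood $U$ of $1$ in $T(\R)$ and all positive integers $M,K$, every $M$-cell of sufficiently large level contains at least $K$ vectors $z$ with $g^z\in U$.
\end{proposition}

\begin{proof}
Infinite separated sequences exist. Indeed, let $L$ be a finite Galois extension of $\Q$ splitting $T$, let $p$ split completely in $L$, and let $\pi$ generate a positive power of a prime ideal above $p$. The product of the Galois conjugates of the point $(\pi,1,\ldots,1)\in T(L)$ lies in $T(\Q)$ and has support $\{p\}$.

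For a separated sequence $\mathbf h=(h_i)_{i\geq1}$, let $H_{i,j}$ be the identity component of the closure of $\langle h_i,\ldots,h_j\rangle$ in $T(\R)$. These connected Lie groups increase with $j$, so they stabilize at a group $H_i$. The $H_i$ decrease, so they stabilize at a group $H(\mathbf h)$. Its dimension is positive, because a discrete subgroup of $T(\R)$ has rank at most $a$. Choose $\mathbf h$ so that $H:=H(\mathbf h)$ has the least possible dimension.

Cut a tail of $\mathbf h$ into consecutive finite segments, generating groups $\Gamma_1,\Gamma_2,\ldots$ whose closures have identity component $H$. Each $\Gamma_i\cap H$ is dense in $H$. Choose $b_0,\ldots,b_{k-1}\in H$ whose images span the vector space $\lambda(H)$, and choose $1\neq h'_i\in\Gamma_i\cap H$ with $h'_i\,b_{i\bmod k}^{-1}\to1$. The sequence $\mathbf h'$ is separated and lies in $H$, so $H(\mathbf h')=H$ by minimality.

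Let $g_1,\ldots,g_r$ be a segment of $\mathbf h'$ that starts sufficiently late and is sufficiently long. We claim that, for every $l$,
\begin{enumerate}
\item[(a)] the $g_j$ with $j\ne l$ generate a dense subgroup of $H$;
\item[(b)] $\lambda(g_l)+\sum_{j\ne l}y_{lj}\lambda(g_j)=0$ for some $y_{lj}\in[-\frac12,\frac12]$.
\end{enumerate}
For (a), it suffices that the segment contain two disjoint subsegments, each generating a dense subgroup of $H$. For (b), the combinations of any $k$ consecutive $\lambda(g_j)$ with coefficients in $[-\frac12,\frac12]$ cover a fixed ball about $0$ in $\lambda(H)$. The $\lambda(h_i')$ are bounded, so the sum of sufficiently many such balls contains every $-\lambda(g_l)$.

Now take an $M$-cell on the face $z_l=\varepsilon R$. For large $R$, it contains a vector $z$ with $|z_j-\varepsilon Ry_{lj}|\leq M$ for all $j\ne l$. By (b), $\lambda(g^z)$ is bounded, so $g^z$ lies in a compact set $H'\subseteq H$ independent of $R$. By (a) and the connectedness of $H$, the group $\Gamma:=\langle g_j^M:j\ne l\rangle$ is dense in $H$. Thus for each $h\in H'$ there are $K$ distinct $\gamma\in\Gamma$ with $h\gamma$ in the interior of $U$. By compactness, these $\gamma$ can be drawn from one finite subset of $\Gamma$. Multiplication by such a $\gamma$ changes each $z_j$, $j\neq l$, by a bounded multiple of $M$. Since $|z_j|\leq R/2+M$, the resulting $K$ vectors remain in the cell when $R$ is large.
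\end{proof}

\subsection{Reduction of denominators}

Fix $g_1,\ldots,g_r$ as in Proposition~\ref{prop:generators} and a morphism $\psi:T\to\A^n$. Put
\[
f(z):=\psi(g^z)\in\Q^n,\qquad \Lambda_R:=\sum_{\|z\|\leq R}\Z f(z).
\]
The components of $\psi$ are linear combinations of finitely many characters $\chi$ of $T$. Let $P_l\in\Z[X]$ be a primitive polynomial whose roots are the conjugates of the numbers $\chi(g_l)$. If $\tau_l$ denotes the shift of the argument by the $l$-th basis vector $\mathbf e_l$, then
\begin{equation}\label{eq:recurrence}
P_l(\tau_l)f=0\qquad(1\leq l\leq r).
\end{equation}
Let $c_l\geq1$ be the absolute value of the product of the leading and constant coefficients of $P_l$. Its prime factors lie in the support of $g_l$, so the $c_l$ are pairwise coprime. Put $c:=c_1\cdots c_r$.

\begin{lemma}\label{lem:descent}
There is a positive integer $M$ such that the following hold for all $R\geq\max_l\deg P_l$.
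\begin{enumerate}
\item[(i)] We have $c\Lambda_R\subseteq\Lambda_{R-1}$, and hence $|\Lambda_R/\Lambda_{R-1}|\leq c^n$.
\item[(ii)] The values of $f$ on the faces of level $R$ generate $\Lambda_R/\Lambda_{R-1}$.
\item[(iii)] On each $M$-cell of level $R$, the function $f$ is constant modulo $\Lambda_{R-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|z_l|=R$, then \eqref{eq:recurrence} expresses $c_lf(z)$ as an integer combination of vectors $f(z')$, where $|z'_l|<R$ and $z'_j=z_j$ for $j\ne l$. Applying this to each coordinate in turn proves (i). Applying it to all coordinates except the $l$-th shows that, for $\|z\|\leq R$, the vector $(c/c_l)f(z)$ lies in the group generated by $\Lambda_{R-1}$ and the values on the faces. The integers $c/c_l$ have no common factor, so (ii) follows.

For (iii), let $j\ne l$. The leading and constant coefficients of $P_j$ are units modulo $c_l$. Thus $X$ is a unit of the finite ring $\Z[X]/(c_l,P_j)$. Choose $M$ so that $X^M=1$ in all these rings. Division with remainder modulo $c_l$ gives
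\[
X^M-1=QP_j+c_lQ',\qquad Q,Q'\in\Z[X],\quad\deg Q'\leq M.
\]
If $z$ and $z+M\mathbf e_j$ lie on the face $z_l=\varepsilon R$, then
\[
f(z+M\mathbf e_j)-f(z)=c_l\bigl(Q'(\tau_j)f\bigr)(z).
\]
The right side is $c_l$ times an integer combination of values of $f$ on the same face. It therefore lies in $\Lambda_{R-1}$. Any two vectors in an $M$-cell are joined by such steps.
\end{proof}

\subsection{Replacing a point by a PTE solution}

The next lemma adapts the counting argument of~\cite[Sections~2.2 and~2.3]{MSS}, so that all points remain in a given open set.

\begin{lemma}\label{lem:pte}
Let $U\subseteq T(\R)$ be open, let $z\in\Z^r$ satisfy $g^z\in U$, and let $q$ be a positive integer. There are disjoint finite subsets $A,B$ of $\{z'\in z+q\Z^r:z'\ne z,\ g^{z'}\in U\}$ such that
\[
f(z)=\sum_{z'\in B}f(z')-\sum_{z'\in A}f(z').
\]
\end{lemma}

\begin{proof}
Choose a neighborhood $U'$ of $1$ with $g^zU'(U')^{-1}\subseteq U$, and put
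\[
\Omega_R:=\{w\in q\Z^r:\|w\|\leq R,\ g^w\in U'\}.
\]
By Proposition~\ref{prop:generators}, applied to the levels divisible by $q$, we have $|\Omega_R|/R\to\infty$.

For $A'\subseteq\Omega_R$, the function $f_{A'}(y):=\sum_{w\in A'}f(y+w)$ satisfies \eqref{eq:recurrence}. It is therefore determined by its values on the fixed box $0\leq y_l<\deg P_l$. These values have norm $e^{O(R)}$. By Lemma~\ref{lem:descent}(i), they have a common denominator of size $e^{O(R)}$ that is independent of $A'$. Hence there are only $e^{O(R)}$ such functions, whereas there are $2^{|\Omega_R|}$ subsets.

For large $R$ we obtain $A'\ne B'$ with $f_{A'}=f_{B'}$. After deleting their intersection and interchanging them if necessary, we may assume that they are disjoint and that $A'$ contains a vector $w_0$. Evaluation at $y=z-w_0$ gives the assertion, with $A=y+(A'\setminus\{w_0\})$ and $B=y+B'$.
\end{proof}

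\section{From Signed Designs to Rational Designs}\label{sec:absorption}

This section proves the absorption theorem and applies it to spheres. The set $Z\subseteq\R^d$ is arbitrary; it need not be compact, connected, or algebraic.

\subsection{The absorption theorem}

\begin{definition}
A point $x\in Z(\Q)$ is \emph{toric} if there are a torus $T$ of positive dimension, a morphism $\phi:T\to\A^d$ with $\phi(1)=x$, and an open neighborhood $U$ of $1$ in $T(\R)$ that $\phi$ maps injectively into $Z$. We write $\Ztor$ for the set of toric points.
\end{definition}

By translation in $T$, all points of $\phi(U\cap T(\Q))$ are then toric.

Fix $t\geq1$ and an admissible measure $\mu$. Let $\Phi:\R^d\to\R^n$ list all monomials of degree at most $t$, including $1$, and put $\m:=\int\Phi\,\mathrm d\mu\in\Q^n$. For a finite set $A$, write $\Phi(A):=\sum_{x\in A}\Phi(x)$. Thus $\X\subseteq Z$ is a $t$-design of size $N$ exactly when $\Phi(\X)=N\m$. Define an integer $D\geq0$ by
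\[
D\Z=\Bigl\{N\in\Z:N\m\in\sum_{x\in\Ztor}\Z\,\Phi(x)\Bigr\}.
\]
The multiples of $D$ are the total weights of designs on $\Ztor$ with signed integer weights.

\begin{theorem}\label{thm:absorption}
Suppose that $\mu$ is admissible and that $\Ztor$ is dense in $Z$. Then $D>0$. Let $\X_0\subseteq\Ztor$ and $E\subseteq Z$ be disjoint finite sets. For every sufficiently large multiple $N$ of $D$, there is a rational $t$-design $\X$ with
\[
|\X|=N,\qquad\X_0\subseteq\X\subseteq\Ztor\setminus E.
\]
\end{theorem}

\begin{proof}
Put $\Psi(x):=\Phi(x)-\m$ and $\Psi(A):=\sum_{x\in A}\Psi(x)$. Let $V\subseteq\R^n$ be the real span of the vectors $\Psi(x)$, $x\in Z$, with the Euclidean norm.

\emph{Step 1: the supply of points.}
For $0\ne v\in V$, the continuous function $\langle v,\Psi\rangle$ is not identically zero on $Z$ and has integral zero. It is therefore negative on a nonempty open subset of $Z$, and so at a toric point. By compactness of the unit sphere of $V$, there are $\delta>0$ and distinct toric points $x_1,\ldots,x_s$ with
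\begin{equation}\label{eq:directions}
\min_i\langle v,\Psi(x_i)\rangle\leq-2\delta|v|\qquad(v\in V).
\end{equation}
It follows that $0$ lies in the convex hull of the $\Psi(x_i)$. Thus $\m$ is a real, and hence a rational, linear combination of the $\Phi(x_i)$. This proves $D>0$. Enlarge the list so that it contains $\X_0$ and so that $D\m\in\sum_i\Z\Phi(x_i)$.

Choose $(T_i,\phi_i,U_i)$ for each $x_i$. Shrink the $U_i$ so that the sets $\phi_i(U_i)$ are pairwise disjoint, $\phi_i(U_i)\cap E\subseteq\{x_i\}$, and $|\Psi-\Psi(x_i)|\leq\delta$ on $\phi_i(U_i)$. Apply Section~\ref{sec:tori} to $T_i$ and $\psi=\Phi\circ\phi_i$. With the generators chosen for $T_i$, put
\[
S_i:=\{\phi_i(g^z):g^z\in U_i\},\qquad S:=S_1\sqcup\cdots\sqcup S_s\subseteq\Ztor.
\]
A point of $S$ determines its index $i$ and its exponent vector $z$. We may therefore speak of levels and cells in each $S_i$. Points of positive level lie outside $\X_0\cup E$.

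Let $\Lambda_R$ now denote the sum over $i$ of the groups in Lemma~\ref{lem:descent}. That lemma gives positive integers $C,M$ such that, for all large $R$,
\begin{equation}\label{eq:cells}
\begin{minipage}{0.82\textwidth}
the group $\Lambda_R/\Lambda_{R-1}$ has order at most $C$, the class of $\Phi$ in it is constant on each $M$-cell of level $R$ in $S$, and these classes generate it.
\end{minipage}
\end{equation}
Here we use that the cells of large level in $S$ are nonempty, by Proposition~\ref{prop:generators}.

\emph{Step 2: the constants.}
Let $\beta$ bound $|\Psi|$ on $S$, and put $\rho:=\beta+\beta^2/\delta$. For every $v\in V$ there is an index $i$ such that
\begin{equation}\label{eq:greedy}
|v+\Psi(y)|\leq\max\{|v|-\delta/2,\ \rho\}\qquad\text{for all }y\in S_i.
\end{equation}
This is clear if $|v|<\beta^2/\delta$. Otherwise take $i$ from \eqref{eq:directions}. Then $\langle v,\Psi(y)\rangle\leq-\delta|v|$, so
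\[
|v+\Psi(y)|^2\leq|v|^2-2\delta|v|+\beta^2\leq|v|^2-\delta|v|,
\]
which gives \eqref{eq:greedy}.

Choose an integer $K$ with $(K-C)\delta/2\geq C\beta+1$. By Proposition~\ref{prop:generators}, there is $R_0\geq1$ such that, for $R\geq R_0$, statement \eqref{eq:cells} holds and every $2M$-cell of level $R$ in $S$ has at least $2K$ points.

Call a subset of $S$ \emph{thin} if, at each level, its points lie in a single $S_i$ and have exponent vectors congruent modulo $2M$. An $M$-cell is a union of at least two $2M$-cells. Hence every $M$-cell of level at least $R_0$ has at least $2K$ points outside any given thin set.

\emph{Step 3: the exchanges.}
Put
\[
W:=\Bigl\{w\in\Lambda_{R_0}\cap\sum_{y\in S}\Z\,\Phi(y):|w|\leq\rho+K|\m|\Bigr\}.
\]
This set is finite, since $\Lambda_{R_0}$ is a finitely generated subgroup of $\Q^n$. Write each $w\in W$ as a sum of terms $\pm\Phi(y)$, with $y\in S$ and repetitions allowed. Apply Lemma~\ref{lem:pte} to all these terms, one after another. Each time, take for $q$ a multiple of $2M$ so large that the levels of the new points are positive and exceed the levels of all points produced earlier. Collecting terms, we obtain finite sets $A_w,B_w\subseteq S$, $w\in W$, with
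\begin{equation}\label{eq:exchange}
\Phi(B_w)-\Phi(A_w)=w.
\end{equation}
All these sets are pairwise disjoint. Their union $\mathcal A$ is thin and consists of points of positive level.

\emph{Step 4: the descent.}
Start with $\X_1:=\X_0\cup\bigcup_{w\in W}A_w$. No choice made so far depends on $N$. Put $k:=\lfloor(N-|\X_1|)/K\rfloor$. If $N$ is large, then $k\geq|\Psi(\X_1)|$ and $\Phi(\X_1)\in\Lambda_{R_0+k}$.

We perform one round for each of $R=R_0+k,\ldots,R_0+1$, in this order. At the start of round $R$, the current set $\X'$ satisfies $\Phi(\X')\in\Lambda_R$. The round adds exactly $K$ new points from $S\setminus\mathcal A$, in two stages.

In a finite abelian group of order at most $C$, every element is a sum of fewer than $C$ members of any generating set, with repetitions allowed. By \eqref{eq:cells}, we can therefore first add fewer than $C$ points of level $R$ so that $\Phi(\X')\in\Lambda_{R-1}$. Only the $M$-cells of these points are prescribed. We then add the remaining points one at a time, each of level $R-1$ and in the set $S_i$ given by \eqref{eq:greedy} for the current value $v=\Psi(\X')$. This preserves $\Phi(\X')\in\Lambda_{R-1}$. Each level is used in at most two rounds, so at most $2K$ points of any level are taken. By Step~2, unused points are always available.

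The first stage increases $|\Psi(\X')|$ by at most $C\beta$, and the second has at least $K-C$ steps. By the choice of $K$, a round that starts with $|\Psi(\X')|=b$ ends with $|\Psi(\X')|\leq\max\{b-1,\rho\}$. After $k$ rounds we have a set $\X_2$ with
\[
\Phi(\X_2)\in\Lambda_{R_0},\qquad|\Psi(\X_2)|\leq\rho,\qquad0\leq N-|\X_2|<K.
\]

\emph{Step 5: absorption.}
Consider the error
\[
w:=N\m-\Phi(\X_2)=(N-|\X_2|)\m-\Psi(\X_2).
\]
Since $D\mid N$, we have $N\m\in\sum_i\Z\Phi(x_i)=\Lambda_0$. Therefore $w\in W$. By construction, $A_w\subseteq\X_2$ and $B_w\cap\X_2=\varnothing$. By \eqref{eq:exchange}, the set $\X:=(\X_2\setminus A_w)\cup B_w$ satisfies $\Phi(\X)=N\m$. It contains $\X_0$, and all its other points have positive level, so it avoids $E$.
\end{proof}

\subsection{Group actions and possible sizes}

\begin{lemma}\label{lem:action}
Let a connected linear algebraic group $G$ act on a variety $Y\subseteq\A^d$, and let $x\in Y(\Q)$ be a point not fixed by $G$. If $Z$ contains a neighborhood of $x$ in $Y(\R)$, then $x$ is toric.
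\end{lemma}

\begin{proof}
Some rational element $\xi$ of the Lie algebra of $G$ lies outside the Lie algebra of the stabilizer of $x$. By the Jordan decomposition over $\Q$, we may assume that $\xi$ is nilpotent or semisimple. In the first case, $\tau\mapsto\exp((\tau-1)\xi)x$ is an injective morphism $\mathbb G_m\to Y$. In the second, $\xi$ lies in the Lie algebra of a torus $T\subseteq G$ defined over $\Q$; see~\cite[Section~18]{Borel}. The quotient of $T$ by the stabilizer of $x$ is a torus of positive dimension, and its orbit map is injective.
\end{proof}

Every rational point of a sphere is therefore toric. The sets of possible sizes on the circle are the subject of a problem in~\cite[Section~5.2]{MSS}. The next corollary describes them, apart from finitely many values at each strength, on every sphere.

\begin{corollary}\label{cor:spheres}
Let $d\geq2$ and $t\geq1$, and let $\mu$ be any admissible measure on $\mathbb S^{d-1}$.
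\begin{enumerate}
\item[(i)] A sufficiently large integer $N$ is the size of a rational $t$-design if and only if, for every prime $p$, the vector $N\m$ lies in the $\Z_p$-span of the vectors $\Phi(x)$, $x\in\mathbb S^{d-1}(\Q_p)$.
\item[(ii)] The set $\mathbb S^{d-1}(\Q)$ can be partitioned into $t$-designs.
\end{enumerate}
\end{corollary}

\begin{proof}
By stereographic projection, the rational points are dense in the real sphere and in each $p$-adic sphere. Let $\Lambda$ be the group generated by their images under $\Phi$. A rational vector lies in $\Lambda$ if and only if it lies in $\Z_p\Lambda$ for every $p$. Every $\Z_p$-submodule of $\Q_p^n$ is closed, so $\Z_p\Lambda$ is the span in (i). The condition in (i) therefore says that $D\mid N$. This is necessary, and for large $N$ it is sufficient by Theorem~\ref{thm:absorption}.

For (ii), enumerate the rational points. Apply the theorem repeatedly, with $E$ the set of points already used and with $\X_0$ consisting of the first unused point.
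\end{proof}

\section{Rational Ellipses in Fibers of Polynomial Maps}\label{sec:ellipses}

This section supplies toric points on varieties without a group action. For $u\in\R^d$ and $0\ne z\in\C^d$, consider the possibly degenerate ellipse
\[
\gamma_{u,z}(\zeta):=u+z\zeta+\overline z\zeta^{-1}\in\R^d\qquad(\zeta\in\C,\ |\zeta|=1).
\]
We call it \emph{rational} if $u\in\Q^d$ and $z\in\Q(\mathrm i)^d$.

\begin{theorem}\label{thm:ellipses}
For all $\ell,e$ there is $d_0(\ell,e)$ with the following property. Let $d\geq d_0(\ell,e)$, and let $F_1,\ldots,F_\ell\in\Q[X_1,\ldots,X_d]$ have degree at most $e$. There is a Zariski closed set $\Sigma\subseteq\C^d$ of dimension less than $d-\ell$ such that, for every $x\in\Q^d\setminus\Sigma$, every neighborhood of $x$ in $\R^d$ contains a rational ellipse on which $F_j=F_j(x)$ for all $j$.
\end{theorem}

We find a complex line through $x$ in the fiber, and deform the union of this line and its conjugate into a small real ellipse. This is an explicit instance of the smoothing of free rational curves~\cite[Chapter~II]{Kollar}. The circle method then gives a rational ellipse nearby.

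\subsection{Systems of large Schmidt rank}

The \emph{Schmidt rank} of a form of positive degree over $\Q$ is the least $h$ such that the form is a sum of $h$ products of two rational forms of positive degree. The zero form has rank $0$, and a nonzero linear form has rank $\infty$. The Schmidt rank of a system of forms is the least rank of a nontrivial rational linear combination of members of equal degree. A rational linear substitution does not increase the rank of a form. We use three known facts.

\begin{proposition}\label{prop:rank}
Fix $e$. All forms below have rational coefficients and degrees between $1$ and $e$, and no bound depends on the number of variables.
\begin{enumerate}
\item[(i)] For every $\ell$ and every function $h$ there is $s_0$ such that any $\ell$ rational polynomials of degree at most $e$ lie in a ring $\Q[G_1,\ldots,G_s]$, where $s\leq s_0$ and $(G_i)$ is a system of forms of Schmidt rank at least $h(s)$.
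\item[(ii)] Let a system of $s$ forms have Schmidt rank sufficiently large in terms of $s,e,b$. If $G$ is a nontrivial complex linear combination of members of one degree $k\geq2$, then $\{\nabla G=0\}$ has codimension at least $b$.
\item[(iii)] Let a system $G_1,\ldots,G_s$ have Schmidt rank sufficiently large in terms of $s,e$, and let $a_1,\ldots,a_s\in\Q$. Then every real solution of the equations $G_i=a_i$ at which the Jacobian has rank $s$ is a limit of rational solutions.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is the regularization of Schmidt~\cite{Schmidt}; see also~\cite{AH}. Start with the homogeneous components of positive degree. While some combination has rank less than $h(s)$, where $s$ is the current number of forms, discard one member occurring in it and adjoin the factors of the products. The vector counting the forms of degrees $e,\ldots,1$ decreases lexicographically, and it has finitely many possible successors. K\"onig's lemma bounds the whole process.

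Part (ii) follows from Baily--Lampert~\cite[Section~2.2]{BL}. They prove that $s$ rational forms of degree $k$ have Schmidt rank at most $C_ks(b'+s-1)$, where $b'$ is the codimension of the complex locus on which their Jacobian has rank less than $s$.

For (iii) we use Schmidt's theorem~\cite[Theorem~II and its two supplements]{Schmidt}. It concerns forms of degree at least $2$ whose Schmidt rank is large in terms of their number and degrees. If a box $\mathcal B$ has a nonsingular real zero in its interior, then the number of integer zeros in $P\mathcal B$ satisfies the Hardy--Littlewood formula with a positive constant as $P\to\infty$. In particular, $\mathcal B$ contains a rational zero. To apply this, pass to the forms $G_i-a_iX_0^{\deg G_i}$, which does not decrease the rank. Then restrict to the subspace on which the linear members vanish, which decreases the rank of the remaining system by at most $s$. A nonsingular solution $y$ gives a nonsingular zero $(1,y)$. Approximate it by rational zeros and divide by $X_0$.
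\end{proof}

\subsection{Lines and ellipses}

Let $G_1,\ldots,G_s$ be rational forms in $d$ variables, of degrees $e_1,\ldots,e_s\geq1$, and put $m:=\sum_ie_i$. Let $\mathcal W$ be the $m$-dimensional space of $s$-tuples of polynomials in $\C[\tau]$ whose $i$-th entry has degree less than $e_i$. For $y,z\in\C^d$, define
\[
L_{y,z}:\C^d\longrightarrow\mathcal W,\qquad\xi\longmapsto\bigl(\nabla G_i(y+\tau z)\cdot\xi\bigr)_{i=1}^s.
\]

\begin{lemma}\label{lem:lines}
Suppose that $d>m$ and that the conclusion of Proposition~\ref{prop:rank}(ii) holds. There is a Zariski closed set $\Sigma\subseteq\C^d$ of dimension at most $d-b+2m$ such that, for every $x\notin\Sigma$, some $z\ne0$ satisfies
\begin{equation}\label{eq:line}
G_i(x+\tau z)\equiv G_i(x)\quad(1\leq i\leq s),\qquad L_{x,z}\text{ is surjective}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta\subseteq\C^{2d}$ be the closed set where $L_{y,z}$ is not surjective. It is the union, over the nonzero functionals $\omega=(\omega_i)$ on $\mathcal W$, of the sets
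\[
\Delta_\omega:=\Bigl\{(y,z):\sum_i\omega_i\bigl(\nabla G_i(y+\tau z)\bigr)=0\Bigr\}.
\]
Let $k$ be the largest $e_i$ with $\omega_i\ne0$. If $k=1$, then $\Delta_\omega$ is empty, since the linear members of a system of positive Schmidt rank are independent. Let $k\geq2$. The terms with $e_i=k$ are the parts of degree $k-1$ of the equations. They define a cone $\Delta'_\omega$, and $\dim\Delta_\omega\leq\dim\Delta'_\omega$, as one sees by intersecting the projective closure of $\Delta_\omega$ with the hyperplane at infinity.

The polynomials $(1+a\tau)^{k-1}$, $a\in\C$, span the polynomials of degree less than $k$. So we can choose $a$ for which
\[
G:=\sum_{e_i=k}\omega_i\bigl((1+a\tau)^{k-1}\bigr)G_i
\]
is a nontrivial combination. The intersection of $\Delta'_\omega$ with the subspace $z=ay$ is $\{\nabla G(y)=0\}$, of dimension at most $d-b$. This subspace has codimension $d$ and meets every component of the cone. Hence $\dim\Delta'_\omega\leq2d-b$. Letting $\omega$ vary gives $\dim\Delta\leq2d-b+m$.

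Let $\Sigma$ be the closure of the set of $y$ over which the fiber of $\Delta$ has dimension at least $d-m$. Then $\dim\Sigma\leq d-b+2m$. For any $x$, the identities in \eqref{eq:line} are $m$ homogeneous equations in $z$, so they define a cone of dimension at least $d-m>0$. If $x\notin\Sigma$, this cone contains a nonzero vector outside the fiber of $\Delta$.
\end{proof}

Next we write down the equations for an ellipse. For $u\in\R^d$ and $z\in\C^d$, expand
\[
G_i(\gamma_{u,z}(\zeta))=\sum_{|j|\leq e_i}G_{i,j}(u,z)\zeta^j,\qquad G_{i,-j}=\overline{G_{i,j}}.
\]
The ellipse lies in the fiber of $(G_i)$ through $x\in\R^d$ exactly when
\begin{equation}\label{eq:ellipse}
G_{i,0}(u,z)=G_i(x),\qquad G_{i,j}(u,z)=0\qquad(1\leq i\leq s,\ 1\leq j\leq e_i).
\end{equation}
The forms $G_{i,0}$, together with the real and imaginary parts of the $G_{i,j}$ for $j\geq1$, make up a system $\mathcal G$ of $s+2m$ rational forms in $u$, $\operatorname{Re}z$, and $\operatorname{Im}z$. Those coming from $G_i$ have degree $e_i$.

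\begin{lemma}\label{lem:real}
If $x\in\R^d$ and $z\ne0$ satisfy \eqref{eq:line}, then \eqref{eq:ellipse} has nonsingular solutions $(u,z')$ with $z'\ne0$ arbitrarily close to $(x,0)$.
\end{lemma}

\begin{proof}
For $j\geq0$, each term of $G_{i,j}(u,w)$ has degree $j+k$ in $w$ and degree $k$ in $\overline w$, for some $k\geq0$. Therefore
\[
\widetilde G_{i,j}(u,w,\varepsilon):=\varepsilon^{-j}G_{i,j}(u,\varepsilon w)
\]
is a polynomial in the real parameter $\varepsilon$. Its value at $\varepsilon=0$ is the coefficient of $\tau^j$ in $G_i(u+\tau w)$. By \eqref{eq:line}, the point $(x,z,0)$ solves \eqref{eq:ellipse} with $\widetilde G_{i,j}$ in place of $G_{i,j}$.

At this point the derivative of $(\widetilde G_{i,j})_{j\geq1}$ with respect to $w$ is $L_{x,z}$, which is surjective. The functions $\widetilde G_{i,0}(u,w,0)=G_i(u)$ do not depend on $w$. Their gradients at $x$ are independent, as follows by composing $L_{x,z}$ with evaluation at $\tau=0$. Thus the derivative with respect to $(u,w)$ maps onto $\R^s\times\C^m$.

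By the implicit function theorem, for small $\varepsilon$ there are nonsingular solutions $(u_\varepsilon,w_\varepsilon)$, tending to $(x,z)$ as $\varepsilon\to0$. For $\varepsilon\ne0$, the pair $(u_\varepsilon,\varepsilon w_\varepsilon)$ is a nonsingular solution of \eqref{eq:ellipse}.
\end{proof}

\begin{lemma}\label{lem:rank}
The Schmidt rank of $\mathcal G$ is at least that of $(G_i)$.
\end{lemma}

\begin{proof}
A nontrivial rational combination of the members of $\mathcal G$ of degree $k$ has the form $\sum_{e_i=k}\omega_i(G_i\circ\gamma_{u,z})$. Here the $\omega_i$ are rational linear functionals, not all zero, on the real trigonometric polynomials of degree at most $k$. For $a\in\Q$ and $a'\in\Q(\mathrm i)$, the substitution $u=ay$, $z=a'y$, with $y$ real, turns it into
\[
\sum_{e_i=k}\omega_i\bigl((a+a'\zeta+\overline{a'}\zeta^{-1})^k\bigr)\,G_i(y).
\]
By polarization, these $k$-th powers span the trigonometric polynomials of degree at most $k$. So for some $a,a'$ we obtain a nontrivial rational combination of the $G_i$. The substitution does not increase the rank.
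\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ellipses}]
Choose $h(s)\geq1$ so large that Proposition~\ref{prop:rank}(ii) applies to $s$ forms with $b=2se+\ell+1$, and that Proposition~\ref{prop:rank}(iii) applies to at most $s(2e+1)$ forms. Take $s_0$ and $G_1,\ldots,G_s$ from Proposition~\ref{prop:rank}(i), and put $d_0:=s_0e+1$. Since $m\leq se$, Lemma~\ref{lem:lines} gives a set $\Sigma$ of dimension less than $d-\ell$.

Let $x\in\Q^d\setminus\Sigma$. By Lemma~\ref{lem:real}, the system \eqref{eq:ellipse} has a nonsingular real solution with $z\neq0$ whose ellipse lies in the given neighborhood, which we may take to be open. By Lemma~\ref{lem:rank} and Proposition~\ref{prop:rank}(iii), it has a rational solution with the same two properties. On this ellipse $G_i=G_i(x)$ for all $i$, and hence $F_j=F_j(x)$ for all $j$.
\end{proof}

\section{Bannai's Problem, Obstructions, and Open Problems}\label{sec:bannai}

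We now combine Theorems~\ref{thm:absorption} and~\ref{thm:ellipses}, and then examine what happens outside their range.

\subsection{The existence criterion}

A \emph{region} of a variety $Y$ is the closure of a nonempty bounded open subset of the manifold of smooth real points of $Y$.

\begin{theorem}\label{thm:main}
For every $e$ there is an integer $n_0(e)$ with the following property. Let $Y\subseteq\A^d$ be a variety of degree $e$ satisfying at least one of these conditions:
\begin{enumerate}
\item[(a)] $\dim Y\geq n_0(e)$;
\item[(b)] a connected linear algebraic group acts nontrivially on $Y$;
\item[(c)] there is a rational map on $Y$, defined over $\Q$, such that the closure of a general fiber is a smooth conic.
\end{enumerate}
Let $Z$ be a region of $Y$, and let $\mu$ be a probability measure with support $Z$. Then $\mu$ has rational designs of every strength if and only if its moments are rational and $Z(\Q)$ is dense in $Z$. In that case the designs can be chosen to avoid any given finite set.
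\end{theorem}

\begin{proof}
Necessity was shown in the introduction. Assume \eqref{eq:necessary}, and let $O$ be an open set of smooth real points with closure $Z$. It is open and dense in $Z$. By Theorem~\ref{thm:absorption}, it suffices to find a toric point in every nonempty open set $O'\subseteq O$. Such a set is Zariski dense in $Y$. Hence it contains a rational point outside any given proper closed subset of $Y$.

In case (b), choose a rational point of $O'$ that is not fixed, and apply Lemma~\ref{lem:action}. In case (c), choose one on a general fiber. A smooth affine conic with a rational point is isomorphic to a one-dimensional torus or to $\A^1\supset\mathbb G_m$, so this point is toric.

In case (a), replace $\A^d$ by the affine span of $Y$. Then the codimension $\ell$ of $Y$ is at most $e-1$. At every smooth point, the polynomials of degree at most $e$ vanishing on $Y$ have differentials spanning the conormal space~\cite[Theorem~1 and its proof]{Mumford}. These polynomials have a basis over $\Q$. After shrinking $O'$, we may therefore write
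\[
O'=\{y\in\Omega:F_1(y)=\cdots=F_\ell(y)=0\},
\]
where $\Omega\subseteq\R^d$ is open and the $F_j$ are rational polynomials of degree at most $e$. Put $n_0(e):=\max_{\ell<e}d_0(\ell,e)$. The set $\Sigma$ of Theorem~\ref{thm:ellipses} has smaller dimension than $Y$, so $O'\setminus\Sigma$ contains a rational point. That theorem gives a rational ellipse $\gamma_{u,z}$ in $O'$. This is a morphism from the circle torus, and its derivative vanishes at no more than two points. Near any other rational point $\zeta_0$ of the circle it is injective. Thus $\gamma_{u,z}(\zeta_0)$ is toric.
\end{proof}

For many varieties the density condition is automatic. The following corollary includes the hypersurfaces $x_1^{2k}+\cdots+x_d^{2k}=1$ with $d$ large in terms of $k$.

\begin{corollary}
Let $F\in\Q[X_1,\ldots,X_d]$ have degree $e\geq2$ and a nonsingular leading form, with $d$ sufficiently large in terms of $e$. A probability measure whose support is a region of $\{F=0\}$ has rational designs of every strength if and only if its moments are rational.
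\end{corollary}

\begin{proof}
The leading form is geometrically irreducible, and so is $F$. A sum of $h$ products is singular where all $2h$ factors vanish. Hence the leading form, and with it the homogenization of $F$, has Schmidt rank at least $d/2$. Proposition~\ref{prop:rank}(iii), applied to the homogenization, shows that the rational points are dense in the smooth real points. Now apply Theorem~\ref{thm:main}(a).
\end{proof}

The condition on the moments can always be met.

\begin{lemma}\label{lem:measures}
Every nonempty compact set $Z\subseteq\R^d$ with dense rational points carries an admissible measure.
\end{lemma}

\begin{proof}
Choose monomials $f_0=1,f_1,f_2,\ldots$ forming a basis of the real polynomial functions on $Z$. By density of $Z(\Q)$, every monomial is a rational combination of them on $Z$. Take any probability measure $\mu_0$ with support $Z$, and orthogonalize the $f_j$ in $L^2(\mu_0)$ to obtain polynomials $h_j$. Put
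\[
\mu:=\Bigl(1+\sum_{j\geq1}\varepsilon_jh_j\Bigr)\mu_0,\qquad|\varepsilon_j|\max_Z|h_j|<2^{-j-1}.
\]
The integral $\int f_j\,\mathrm d\mu$ depends only on $\varepsilon_1,\ldots,\varepsilon_j$, and it is a nonconstant affine function of $\varepsilon_j$. We can therefore choose the $\varepsilon_j$ successively to make these integrals rational.
\end{proof}

\subsection{Obstructions in low dimension}

Let $\mathcal E$ be the elliptic curve $y^2+y=x^3-x$, and let $\mathcal C\subseteq\R^2$ be its bounded real component. The group $\mathcal E(\Q)$ is infinite cyclic, generated by $P=(0,0)\in\mathcal C$; this is curve 37A in~\cite{Cremona}. The odd multiples of $P$ are dense in $\mathcal C$. By Lemma~\ref{lem:measures}, the compact connected manifold $\mathcal C^k\subseteq\R^{2k}$ therefore carries measures of full support satisfying \eqref{eq:necessary}. They have real designs of every strength by~\cite{SZ}.

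\begin{theorem}\label{thm:elliptic}
For every $k\geq1$, a probability measure on $\mathcal C^k$ has only finitely many rational $k$-designs. Consequently, no measure with support $\mathcal C^k$ has rational designs of every strength.
\end{theorem}

\begin{proof}
Let $\X$ be a rational $k$-design. Let $n$ be the largest integer such that $nP$ or $-nP$ is a component of a point of $\X$, say the $i$-th component. We bound $n$ independently of $\X$.

If $n$ is large, a theorem of Silverman~\cite[Proposition~10]{Silverman} gives a prime $p$ of good reduction modulo which $P$ has order exactly $n$. Then $n\leq|\mathcal E(\mathbb F_p)|\leq2p+1$. For large $n$, the moments of degree $k$ are therefore $p$-integral. The number $x(jP)$ is $p$-integral for $0<|j|<n$, whereas $x(nP)=x(-nP)$ has valuation at most $-2$.

Let $b$ be the number of points of $\X$ whose $i$-th component is $\pm nP$. The design equation for $x_i^k$ shows that $b\,x(nP)^k$ is $p$-integral. Hence
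\[
p^{2k}\leq b\leq(2n)^k\leq(4p+2)^k,
\]
which is impossible for large $n$. This proves finiteness. If rational designs of every strength existed, one finite set would be a design of all strengths, and the measure would have finite support.
\end{proof}

The affine variety $\mathcal E^k$ has dimension $k$ and degree $3^k$. Thus $n_0(e)$ cannot be bounded independently of $e$.

For rational curves there is a difficulty of another kind. Let $F\in\Z[A,B]$ be a binary form of degree $k$ with nonzero discriminant, and let $I$ be a compact interval of positive length on which $F(u,1)\ne0$. Then
\[
Z_F:=\bigl\{F(u,1)^{-1}(1,u,\ldots,u^k):u\in I\bigr\}
\]
is a region of a smooth rational curve with $k$ points at infinity. Its rational points correspond to $I\cap\Q$.

\begin{proposition}\label{prop:friable}
Suppose that some measure with support $Z_F$ has rational designs of every strength. Then there are infinitely many coprime pairs $(a,b)$ such that every prime factor of $F(a,b)$ is at most $2\max\{|a|,|b|\}^2$.
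\end{proposition}

\begin{proof}
The sizes of the designs are unbounded. In one of them, take the point $u=a/b$, in lowest terms, for which $H:=\max\{|a|,|b|\}$ is largest. Let $p$ be a prime factor of $F(a,b)$ dividing neither the discriminant nor the denominators of the first moments. By Hensel's lemma, $F=LQ$ over $\Z_p$, where $L$ is linear, $p\mid L(a,b)$, and $Q(a,b)$ is a unit. Choose $L'\in\{A,B\}$ with $p\nmid L'(a,b)$.

The function $L'/L=L'Q/F$ is a $\Z_p$-linear combination of the coordinates, so its sum over the design lies in $\Z_p$. Its value at $a/b$ does not. Hence another point $a'/b'$ of the design, in lowest terms, satisfies $p\mid L(a',b')$. Then $p$ divides $ab'-a'b\ne0$, and so $p\leq2H^2$. The finitely many excluded primes also satisfy this bound once $H$ is large.
\end{proof}

For an irreducible form of degree $k\geq4$, Balog--Blomer--Dartyge--Tenenbaum~\cite{BBDT} obtain a positive proportion of values with all prime factors at most $H^{k-2+\varepsilon}$. We know no method that reaches $2H^2$ for a general form of large degree, even infinitely often.

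\subsection{Open problems}

The bound $n_0(e)$ given by regularization grows very quickly, while Theorem~\ref{thm:elliptic} forces only logarithmic growth.

\begin{problem}
Determine the order of growth of the least possible $n_0(e)$. Is \eqref{eq:necessary} sufficient on every hypersurface of degree $e\leq d$ in $\A^d$ with smooth projective closure?
\end{problem}

\begin{problem}
Is \eqref{eq:necessary} sufficient on rational curves with three points at infinity? Does the conclusion of Theorem~\ref{thm:elliptic} hold for elliptic curves of rank at least $2$?
\end{problem}

\end{document}
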